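\documentclass[11pt]{article}
\usepackage[margin=1.2in]{geometry}
\usepackage{amsfonts,amsmath,amssymb,amsthm}
\usepackage{algorithm}
\usepackage{algpseudocode}
\usepackage[colorlinks,citecolor=blue,urlcolor=black,linkcolor=blue]{hyperref}
\allowdisplaybreaks
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{assumption}{Assumption}[section]
\newtheorem{example}{Example}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]

\def\Ex{{\mathbb{E}}}
\def\Pb{{\mathbb{P}}}
\def\calP{{\mathcal{P}}}
\def\calF{{\mathcal{F}}}
\def\calC{{\mathcal{C}}}
\def\calD{{\mathcal{D}}}
\def\calE{{\mathcal{E}}}
\def\calN{{\mathcal{N}}}
\def\calK{{\mathcal{K}}}
\def\bY{{\mathbf{Y}}}
\def\phat{{\hat{p}}}
\def\lhat{{\hat{\ell}}}
\def\eps{\varepsilon}
\newcommand{\ind}[1]{\mathbf{1}\{#1\}}
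\newcommand{\KL}[2]{D(#1\,\|\,#2)}

\title{Sequential Change Detection with Minimax Second-Order Delay using a Relay of Predictive Distributions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
This paper concerns quickest detection of a change from a known distribution to an unknown one, under Lorden's delay and an average run length of at least $\gamma$. We propose Relay CuSum, a recursive procedure that runs three copies of a given predictor, whatever the value of $\gamma$. If the Kullback--Leibler loss of the predictor after $w$ samples is $O(1/w)$, the delay is at most $(\log\gamma+R)/I+O(1)$. Here $I$ is the divergence of the post-change from the pre-change distribution, and $R$ is the cumulative loss of the predictor on $(\log\gamma)/I$ samples. This lowers the $O((\log\log\gamma)^2)$ remainder of Predictive-Mixture CuSum to $O(\log\log\gamma)$, with the optimal constant in exponential families, and it requires only a finite second moment in place of an overshoot assumption. We also prove a converse for arbitrary post-change classes that are separated from the pre-change distribution and have bounded second moments. Whenever uniform first-order optimality is possible, the minimax second-order term is asymptotically the minimax redundancy of the class. If the redundancy is $O((\log\gamma)^{1/5})$, the two differ by a bounded amount.
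\end{abstract}

\section{Introduction}

Quickest change detection (QCD) asks for an alarm that follows a change in the distribution of a data stream closely and is seldom raised without one. Suppose the average run length to false alarm must be at least $\gamma$. When both distributions are known, Page's CuSum test \cite{Page} minimizes Lorden's worst-case delay \cite{Lorden71,Moustakides}. If the log-likelihood ratio has mean $I>0$ and finite variance after the change, this delay is $(\log\gamma)/I+O(1)$.

When the post-change distribution is unknown, the leading term $(\log\gamma)/I$ can usually be retained. This can be done with generalized likelihood ratios or mixtures \cite{Lorden71,Lai}, with universal codes \cite{Jacob}, or with sliding-window estimates \cite{Xie,Liang}. Ramdas \cite{Ramdas} recently characterized the attainable leading terms under a somewhat stronger false alarm constraint. The cost of learning the distribution therefore appears in the second-order term. It is bounded for finite classes \cite{Fellouris}. For $d$-parameter exponential families it is $(d/2I)\log\log\gamma$; the minimax theory is due to Pollak \cite{Pollak78} for one-sided tests with $d=1$, and to Siegmund and Yakir \cite{SY} for change detection.

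Reaching this term with a recursive procedure is harder. The tests of Lorden and Pollak \cite{LP05} and Cao et al.\ \cite{Cao} use the nonanticipating estimates of Robbins and Siegmund \cite{RS}, and their excess delay is bounded in terms of the regret of the estimator. However, they keep one estimator for every candidate change-point. A single estimator that is restarted along with the statistic suffices in one-parameter families under Pollak's delay \cite{LP08}; see \cite{Wu} for a multi-parameter restart scheme. Under Lorden's delay, the pre-change data may leave such an estimator in an arbitrarily misleading state.

The closest work is that of Halme, Poor and Koivunen \cite{HPK}. Their Predictive-Mixture CuSum (PM-CuSum) aggregates $O(\log\log\gamma)$ sliding-window predictors. They assume that the Kullback--Leibler (KL) loss after $w$ samples is $O(w^{-\beta})$ and that the increments of the statistic have bounded mean residual life. They then bound the remainder in Lorden's delay by $O((\log\log\gamma)^2)$ for $\beta=1$ and by $O((\log\gamma)^{1-\beta})$ for $\beta<1$. They expect that the second assumption can be weakened, and they point to the difficulty of treating restart-based procedures under Lorden's delay. Two questions remain:
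\begin{enumerate}
\item[1)] can the optimal second-order term in Lorden's delay be reached with a fixed number of predictors? and
\item[2)] what is the optimal second-order term for a general, possibly nonparametric, class?
\end{enumerate}
We answer both.

\subsubsection*{Contributions}
\begin{itemize}
\item We propose Relay CuSum, which stores three copies of a predictor and evaluates two predictive densities per observation. Only its threshold depends on $\gamma$.
\item Under the KL-loss assumption of \cite{HPK} and a finite second moment, we bound its second-order term by the cumulative loss of a predictor started exactly at the change-point (Theorem~\ref{thm:delay}). The error is $O(1)$ for $\beta=1$ and $o((\log\gamma)^{1-\beta})$ for $\beta<1$.
\item We show that every detector can be converted into a predictor, and identify the minimax second-order term of a general class with its minimax redundancy (Theorem~\ref{thm:minimax}).
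\item As consequences, Relay CuSum is minimax up to $O(1)$ in exponential families of any dimension. In H\"older classes, the order $(\log\gamma)^{1-\beta}$ cannot be improved by any procedure, and Relay CuSum with a suitable predictor attains the best constant.
\end{itemize}

Section~\ref{sec:problem} sets up the problem. Section~\ref{sec:relay} defines and analyzes the procedure, Section~\ref{sec:minimax} gives the minimax result, and Section~\ref{sec:examples} evaluates the bounds in standard models. Section~\ref{sec:conclusion} concludes.

\subsubsection*{Notation}
We write $\calF_n=\sigma(X_1,\dots,X_n)$, $x^+=\max\{x,0\}$ and $x\wedge y=\min\{x,y\}$. Expectation is denoted by $\Ex_\nu^P$ when the distribution changes to $P$ at time $\nu$, and by $\Ex_\infty$ when it never changes. Throughout, $b=\log\gamma\ge1$.

\section{Problem formulation}\label{sec:problem}

The observations $X_1,X_2,\dots$ are independent. They have a known distribution $Q$ before an unknown time $\nu$, and an unknown distribution $P\in\calP$ from time $\nu$ on. The densities with respect to a $\sigma$-finite measure $\mu$ are $q$ and $p$. We put
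\[
z(x)=\log\frac{p(x)}{q(x)},\qquad I=I_P=\KL{p}{q}=\Ex_1^P z(X_1).
\]
A procedure is a stopping time $T$ of $\{\calF_n\}$.

\medskip\noindent\textbf{False Alarm Criterion.} The average run length (ARL) must be at least $\gamma$, that is, $T\in\calC_\gamma=\{T:\Ex_\infty T\ge\gamma\}$.

\medskip\noindent\textbf{Delay Criterion.} We use Lorden's delay \cite{Lorden71},
\begin{equation}
\calD_P(T)=\sup_{\nu\ge1}\operatorname{ess\,sup}\Ex_\nu^P\big((T-\nu+1)^+\mid\calF_{\nu-1}\big),
\end{equation}
and measure its second-order term by the \emph{excess}
\begin{equation}
\calE_P(T)=I_P\,\calD_P(T)-\log\gamma .
\end{equation}

\subsection{Predictors and redundancy}

A \emph{predictor} $M$ is a sequence of conditional densities $\phat(\cdot\mid x_1,\dots,x_w)$, $w\ge0$. We identify it with the probability measure on sequences that these densities define. Its KL-loss after $w$ samples and its \emph{redundancy} on $n$ samples are
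\begin{equation}
r_w=\Ex_1^P\,\KL{p}{\phat(\cdot\mid X_1,\dots,X_w)},\qquad R_n=R_n(P;M)=\sum_{w=0}^{n-1}r_w .
\end{equation}
By the chain rule, $R_n$ is the KL-divergence between the laws of $(X_1,\dots,X_n)$ under $P$ and under $M$. Detection takes about
\begin{equation}
N_P(b)=\lceil b/I_P\rceil
\end{equation}
observations. Over that time, the expected log-likelihood of a predictor started at $\nu$ falls $R_{N_P(b)}$ behind that of the true density. We aim for an excess no larger than this without knowing $\nu$.

\section{Relay CuSum procedure}\label{sec:relay}

Fix a predictor that outputs $q$ when it has seen no data, so that $r_0=I$. The procedure divides time into \emph{trials} $k=1,2,\dots$. Within a trial, let $x_1,x_2,\dots$ be the observations, indexed by the local time $m$. A copy of the predictor that is started after local time $a$ produces the likelihood ratios
\[
\lambda_m(a)=\frac{\phat(x_m\mid x_{a+1},\dots,x_{m-1})}{q(x_m)},\qquad m>a .
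\]
Each trial has two statistics.

The \emph{guard} $G_m$ starts from a value $G_0\ge1$ and uses a new copy on each \emph{block} $((j-1)^2,j^2]$, $j\ge1$:
\begin{equation}\label{eq:guard}
G_m=G_{(j-1)^2}\cdot\frac12\Big(1+\prod_{t=(j-1)^2+1}^{m}\lambda_t\big((j-1)^2\big)\Big),\qquad (j-1)^2<m\le j^2 .
\end{equation}
Whatever the data, it loses at most half of its value in a block.

The \emph{relay} $A_m$ changes copies only at the times $a_i=(i!)^2$, $i\ge1$. With $a_0=0$ and $A_0=A_1=0$, it is defined by
\begin{equation}\label{eq:relay}
A_m=\big(A_{m-1}+2^{-i}G_{a_i}\ind{m=a_i+1}\big)\,\lambda_m(a_{i-1}),\qquad a_i<m\le a_{i+1},\ i\ge1 .
\end{equation}
Thus the copy started after $a_{i-1}$ is trained until $a_i$ and is then in service until $a_{i+1}$.

Fix any $\delta>0$. Trial $k$ ends with the first block $j$ for which
\begin{equation}\label{eq:restart}
\log G_{j^2}<\psi(j):=\frac{\delta j^2}{\log(j+2)} .
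\end{equation}
The guard of trial $k+1$ then starts from $G_{j^2}/2+\omega_{k+1}$. Here $\omega_k=(3/2)^{v(k)}$, where $2^{v(k)}$ is the largest power of two dividing $k$. The first trial starts from $\omega_1=1$. The alarm time $T_\gamma$ is the index of the first observation at which
\begin{equation}
G_m+A_m\ge4\gamma .
\end{equation}
Algorithm~\ref{alg:relay} gives the recursion.

\begin{lemma}\label{lem:arl}
For every predictor, $\Ex_\infty T_\gamma\ge\gamma$.
\end{lemma}
\begin{proof}
See Appendix~\ref{app:arl}.
\end{proof}

\begin{algorithm}[ht]
\footnotesize
\caption{Relay CuSum}\label{alg:relay}
\begin{algorithmic}[1]
\Require ARL level $\gamma$; predictor; constant $\delta>0$.
\State $G\gets0$
\For{$k=1,2,\dots$}
  \State $G\gets G/2+\omega_k$; \ $G^*\gets G$; \ $\Lambda\gets1$; \ $A\gets0$
  \State Reset the guard copy $\phat_{\rm g}$, the serving copy $\phat_{\rm s}$ and the training copy $\phat_{\rm t}$
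  \For{$m=1,2,\dots$}
    \State Read the next observation $x$
    \State $\Lambda\gets\Lambda\,\phat_{\rm g}(x)/q(x)$; \ $G\gets G^*(1+\Lambda)/2$; \ $A\gets A\,\phat_{\rm s}(x)/q(x)$
    \State \textbf{if} $G+A\ge4\gamma$ \textbf{then} stop and declare a change
    \State Update the three copies with $x$
    \If{$m=j^2$ for some $j$}
      \State \textbf{if} $\log G<\psi(j)$ \textbf{then} go to the next trial
      \State $G^*\gets G$; \ $\Lambda\gets1$; \ reset $\phat_{\rm g}$
      \State \textbf{if} $j=i!$ for some $i\ge1$ \textbf{then} $A\gets A+2^{-i}G$; \ $\phat_{\rm s}\gets\phat_{\rm t}$; \ reset $\phat_{\rm t}$
    \EndIf
  \EndFor
\EndFor
\end{algorithmic}
\end{algorithm}

\subsection{Choosing the schedule}

Suppose the change arrives when the current trial has completed $j$ blocks. The copies in the relay may have been misled, but they are replaced by local time $j^{2+o(1)}$. Until then the guard is available, since it forgets the past after one block, and its loss over this period is $o(\psi(j))$. On the other hand, a trial can only reach this age if $\log G\ge\psi(j)$. So any history that misleads the relay also supplies a head start that pays for the damage.

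Replacing copies is cheap, because a copy that enters service at $a_i$ lacks only a fraction $a_{i-1}/a_i\le i^{-2}$ of the data of the trial, and these fractions are summable. The numbers $\omega_k$ have average at most two, but they exceed any given level at regular intervals. This lets some trials survive \eqref{eq:restart} however small $I$ is.

\begin{remark}
Restarting an estimator when its statistic is low is the idea of \cite{LP08}. The deposits in \eqref{eq:relay} form a mixture over switching times, as in the switch distribution of \cite{Switch}. Sparse families of restarted copies, usually of logarithmic size, are a standard tool in online learning \cite{HS,GLL}. Here the boundary \eqref{eq:restart} ties the age of the copies to the value of the statistic, which is why three are enough.
\end{remark}

\subsection{Detection delay}

The first assumption is that of \cite[Assumption 3.1]{HPK}.

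\begin{assumption}\label{as:kl}
There are $0<\beta\le1$ and $C_1<\infty$ such that $r_w\le C_1w^{-\beta}$ for all $w\ge1$.
\end{assumption}

\begin{assumption}\label{as:mom}
There are $I_->0$ and $V<\infty$ such that $I_P\ge I_-$ and $\Ex_1^Pz(X_1)^2\le V$.
\end{assumption}

For a fixed $P\neq Q$, Assumption~\ref{as:mom} says only that the true log-likelihood ratio has a finite second moment. It follows from the assumptions of \cite{HPK}; see Appendix~\ref{app:moment}. The procedure does not use $\beta$, $C_1$, $I_-$ or $V$.

\begin{theorem}\label{thm:delay}
Let $P$ and the predictor satisfy Assumptions~\ref{as:kl} and \ref{as:mom}, and let $N=N_P(\log\gamma)$. As $\gamma\to\infty$,
\begin{align}
\calD_P(T_\gamma)&\le\frac{\log\gamma+R_N}{\KL{p}{q}}+O(1), &&\text{if }\beta=1,\label{eq:main1}\\
\calD_P(T_\gamma)&\le\frac{\log\gamma+R_N}{\KL{p}{q}}+o\big((\log\gamma)^{1-\beta}\big), &&\text{if }0<\beta<1.\label{eq:main2}
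\end{align}
The error terms depend only on $\beta$, $C_1$, $I_-$, $V$ and $\delta$.
\end{theorem}
\begin{proof}
See Appendix~\ref{app:delay}.
\end{proof}

For $\beta=1$, summing the losses gives
\begin{equation}
\calD_P(T_\gamma)\le\frac{\log\gamma+C_1\log\log\gamma}{\KL{p}{q}}+O(1).
\end{equation}
The corresponding remainders are $O((\log\log\gamma)^2)$ for PM-CuSum \cite[Theorem 3.2]{HPK} and $O(\sqrt{\log\gamma})$ for window-limited CuSum \cite{Xie}. For $\beta<1$, \eqref{eq:main2} has the same order as the bound in \cite{HPK}, but it identifies the constant. The next section shows that the term $R_N$ cannot be avoided.

\section{Minimax second-order delay}\label{sec:minimax}

Now let $\calP$ be any class on which Assumption~\ref{as:mom} holds with common constants. No parametrization, compactness or rate of learning is assumed. The minimax excess is
\begin{equation}
\Delta(\gamma)=\inf_{T\in\calC_\gamma}\sup_{P\in\calP}\calE_P(T).
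\end{equation}
We compare it with
\begin{equation}
\rho(b)=\inf_M\sup_{P\in\calP}R_{N_P(b)}(P;M).
\end{equation}
This is the minimax redundancy of universal coding \cite{Davisson}, with each $P$ evaluated at its own horizon. It involves neither stopping times nor change-points.

\begin{theorem}\label{thm:minimax}
Let Assumption~\ref{as:mom} hold uniformly on $\calP$, and let $b=\log\gamma\to\infty$.
\begin{enumerate}
\item[(i)] $\Delta(\gamma)=o(b)$ if and only if $\rho(b)=o(b)$.
\item[(ii)] If $\rho(b)=o(b)$, then $\Delta(\gamma)=(1+o(1))\rho(b)+O(1)$.
\item[(iii)] If $\rho(b)=O(b^{1/5})$, then $\Delta(\gamma)=\rho(b)+O(1)$.
\end{enumerate}
\end{theorem}
\begin{proof}
See Appendix~\ref{app:minimax}.
\end{proof}

The lower bound rests on the fact that the data leading up to a false alarm of a fast detector must resemble a sample from some $P\in\calP$. The law of these data is therefore a good predictor. Specifying how long before the alarm the sample begins would ordinarily cost a term of order $\log\log\gamma$, which is as large as the whole parametric redundancy. We reduce this cost to $O(1)$ by measuring time in cycles of an auxiliary sequential test, a device that Lorden \cite{Lorden71} used for his first-order lower bound.

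The procedure used for the general upper bound starts a new test at every observation. For classes with polynomial redundancy, Relay CuSum does equally well.

\begin{corollary}\label{cor:np}
Let Assumption~\ref{as:mom} hold uniformly on $\calP$, and suppose $\rho(b)\asymp b^{1-\beta}$ for some $0<\beta<1$. Then there are predictors, depending on $\gamma$, for which
\[
\sup_{P\in\calP}\calE_P(T_\gamma)=(1+o(1))\Delta(\gamma).
\]
\end{corollary}
\begin{proof}
See Appendix~\ref{app:cor}.
\end{proof}

\section{Performance evaluation in standard models}\label{sec:examples}

\begin{example}[Gaussian mean shift]
Let $Q=\calN(0,\mathbf I_d)$ and $P=\calN(\theta,\mathbf I_d)$. The flat-prior predictive distribution $\calN(\bar x_w,(1+1/w)\mathbf I_d)$, where $\bar x_w$ is the sample mean, has $r_w=\frac d2\log(1+1/w)$. Hence $R_n=I+\frac d2\log n$, and for every $\theta\ne0$,
\begin{equation}
\calD_P(T_\gamma)\le\frac{2\log\gamma+d\log\log\gamma}{\|\theta\|^2}+O(1).
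\end{equation}
The procedure stores $O(d)$ numbers and performs $O(d)$ arithmetic operations per observation.
\end{example}

\begin{example}[Exponential families]
Consider a regular minimal $d$-parameter exponential family containing $Q$, indexed by the mean $\theta$ of the sufficient statistic. Let $\calP=\{P_\theta:\theta\in\Theta\}$, where $\Theta$ is compact, has positive volume and excludes the parameter of $Q$. Then Assumption~\ref{as:mom} holds uniformly.

Choose a compact convex set $\calK$ of means with $\Theta$ in its interior. Predict with $p_{\hat\theta}$, where $\hat\theta$ is the Euclidean projection onto $\calK$ of the average $\bar x_w$ of the sufficient statistics. If $\Sigma_\theta$ is their covariance, Taylor's theorem gives, uniformly on $\Theta$,
\[
\KL{p_\theta}{p_{\hat\theta}}=\tfrac12(\bar x_w-\theta)^\top\Sigma_\theta^{-1}(\bar x_w-\theta)+O(\|\bar x_w-\theta\|^3).
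\]
The projection is absorbed in the error term, since it acts only when $\|\bar x_w-\theta\|$ exceeds a positive constant. Thus $r_w=d/(2w)+O(w^{-3/2})$ and $R_n=\frac d2\log n+O(1)$.

Conversely, let $\theta$ be uniform on $\Theta$, and let $n=\min_P N_P(b)\asymp b$. The average redundancy of any predictor is at least the mutual information between $\theta$ and $(X_1,\dots,X_n)$. Since $\Ex\|\bar x_n-\theta\|^2=O(1/n)$, the Gaussian maximum entropy bound shows that this information is at least $\frac d2\log n-O(1)$. So $\rho(b)=\frac d2\log b+O(1)$, as in \cite{CB}. Theorems~\ref{thm:delay} and \ref{thm:minimax}(iii) now give
\begin{equation}
\sup_{P\in\calP}\calE_P(T_\gamma)=\Delta(\gamma)+O(1)=\frac d2\log\log\gamma+O(1).
\end{equation}
The value $\frac d2\log\log\gamma$ is classical \cite{Pollak78,SY}. What is new is that three running averages attain it under Lorden's delay.
\end{example}

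\begin{example}[H\"older densities]
Let $Q$ be uniform on $[0,1]^d$. Let $\calP$ consist of the densities in a H\"older ball of smoothness $s$ that take values in $[1/2,2]$ and satisfy $I_P\ge I_-$. Suppose some member satisfies all these constraints strictly. Then $\calP$ contains all densities in a smaller H\"older ball around that member, so its $L^2$ metric entropy is of order $\eps^{-d/s}$. For a class with this entropy whose densities are bounded above and away from zero, the minimax KL-loss after $n$ samples is of order $n^{-\beta}$, where $\beta=2s/(2s+d)$ \cite{YB}.

Summing these losses gives $\rho(b)=O(b^{1-\beta})$. The matching lower bound holds because the average of the first $n$ predictive densities has loss at most $R_n/n$. Theorem~\ref{thm:minimax} gives
\begin{equation}
\Delta(\gamma)\sim\rho(\log\gamma)\asymp(\log\gamma)^{d/(2s+d)} .
\end{equation}
Hence no procedure improves on the exponent $1-\beta$ uniformly over $\calP$, and Corollary~\ref{cor:np} applies.
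\end{example}

\section{Conclusion}\label{sec:conclusion}

Under Lorden's criterion, the cost of not knowing the post-change distribution is the redundancy of its class over the detection horizon. In exponential families, and in classes with polynomial redundancy, a recursive procedure with three copies of a predictor attains this cost.

The results are asymptotic, and we have not evaluated the procedure numerically. The constants in Theorem~\ref{thm:delay} grow very quickly as $I\to0$, and the predictors in Corollary~\ref{cor:np} may themselves be expensive. It would be of interest to tune the schedule for moderate $\gamma$, to find the best exponent in Theorem~\ref{thm:minimax}(iii), and to allow an unknown pre-change distribution.

\appendix
\section{Omitted Proofs}

\subsection{Proof of Lemma~\ref{lem:arl} (ARL of Relay CuSum)}\label{app:arl}

For every $K$,
\[
\sum_{k\le K}\omega_k=K+\sum_{v\ge1}\Big\lfloor\frac K{2^v}\Big\rfloor\Big((3/2)^v-(3/2)^{v-1}\Big)\le2K .
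\]
Within a trial, put $B_m=\sum_{i\ge1:\,a_i\ge m}2^{-i}$ and $W=(G_m+A_m+B_mG_m)/2$. The deposit in \eqref{eq:relay} equals $(B_{m-1}-B_m)G_{m-1}$, and under $\Pb_\infty$ each $\lambda_m(a)$ has conditional mean at most one. Hence $W$ is a supermartingale within the trial. It starts from $G_0$ and is always at least $G_m/2$, so the start of trial $k$ increases it by at most $\omega_k$.

At most $n$ trials are involved in the first $n$ observations. Indexing $W$ by global time, optional stopping therefore gives $\Ex_\infty W_{T_\gamma\wedge n}\le2\Ex_\infty(T_\gamma\wedge n)$. Since $W\ge2\gamma$ at the alarm, $\gamma\,\Pb_\infty(T_\gamma\le n)\le\Ex_\infty T_\gamma$. If the right-hand side is finite, the probability tends to one as $n\to\infty$, and the claim follows. \qed

\subsection{Auxiliary bounds}

From now on, $\Pb$ and $\Ex$ refer to i.i.d.\ observations from a distribution $P$ satisfying Assumption~\ref{as:mom}. Note that $P\ll Q$ and $I\le I_+:=\sqrt V$. The letter $C$ denotes positive constants that may change from line to line. In this subsection they depend only on $I_-$ and $V$.

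Let $\phat_m$ be $\calF_{m-1}$-measurable densities, and put
\[
\lhat_m=\log\frac{\phat_m(X_m)}{q(X_m)},\qquad L_m=\sum_{t\le m}\lhat_t,\qquad Z_m=\sum_{t\le m}z(X_t),\qquad D_m=\KL{p}{\phat_m}.
\]
We assume $\Ex D_m<\infty$ up to the horizon considered, and write $\sigma_x=\inf\{m\ge0:L_m\ge x\}$. For a bounded stopping time $\zeta$, Wald's identity gives
\begin{equation}\label{eq:wald}
I\,\Ex\zeta=\Ex L_\zeta+\Ex\sum_{m\le\zeta}D_m .
\end{equation}
Since $e^{L_m-Z_m}$ is a supermartingale, Ville's inequality gives
\begin{equation}\label{eq:ville}
\Pb\Big(\sup_m(L_m-Z_m)\ge x\Big)\le e^{-x}.
\end{equation}
In particular $\Ex(L_n-Z_n)^+\le1$, and so
\begin{equation}\label{eq:deficit}
\Ex(nI-L_n)^+\le\Ex|nI-Z_n|+\Ex(Z_n-L_n)^+\le\sqrt{nV}+\sum_{m\le n}\Ex D_m+1 .
\end{equation}
Markov's inequality for $\phat_m(X_m)/p(X_m)$ shows that, for $x\ge0$,
\begin{equation}\label{eq:tail}
\Pb(\lhat_m>x\mid\calF_{m-1})\le\varphi(x):=\Pb(z(X_1)>x/2)+e^{-x/2}.
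\end{equation}
By Assumption~\ref{as:mom}, $\int_0^\infty(1+x)\varphi(x)\,dx\le C$. Hence also $\Ex(\lhat_m^+)^2\le C$.

\begin{lemma}[Growth of the guard]\label{lem:guard}
Split the observations into consecutive blocks of lengths $2k-1$, $k=j+1,j+2,\dots$. On block $k$, start a new predictor with $R_{2k-1}\le e_k$. Let $\Lambda_k$ be its likelihood ratio on the block, and put
\[
\xi_k=\log\frac{1+\Lambda_k}{2},\qquad \bar e_J=\max_{k\le J}\big(\sqrt{2kV}+e_k+2\big).
\]
If $0<\eta<1$, $J>j$ and $\bar e_J\le\eta IJ/2$, then
\[
\Pb\Big(\sum_{k=j+1}^J\xi_k\le(1-\eta)I(J^2-j^2)\Big)\le e^{-\eta^2(J-j)/C}.
\]
\end{lemma}
\begin{proof}
The variables $\xi_k\wedge((2k-1)I)$ are independent, and each lies in an interval of length at most $(2I+1)J$. By \eqref{eq:deficit} and $\xi_k\ge\log\Lambda_k-\log2$, their means are at least $(2k-1)I-\bar e_J$. As $J^2-j^2\ge J(J-j)$, their sum has mean at least $(1-\eta/2)I(J^2-j^2)$. The event in question requires a downward deviation of at least $\eta IJ(J-j)/2$. By Hoeffding's inequality, its probability is at most $\exp\{-\eta^2I^2(J-j)/(2(2I+1)^2)\}$.
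\end{proof}

The next lemma bounds the overshoot in terms of the time spent near the threshold.

\begin{lemma}[Upper bound on overshoot]\label{lem:over}
Let $c\ge1$, let $n$ be an integer, and let $\zeta\le\sigma_c\wedge n$ be a stopping time. For every $y\ge0$,
\begin{equation}\label{eq:overA}
\Ex(L_\zeta-c)^+\le y+\int_0^\infty\varphi(x+y)\,\Ex(\zeta-\sigma_{c-x})^+\,dx .
\end{equation}
Moreover,
\begin{equation}\label{eq:overB}
\Ex(L_\zeta-c)^+\le C\big(1+n/c+\sqrt S\big),\qquad S=\sum_{c/(4I)<m\le n}\Ex D_m .
\end{equation}
\end{lemma}
\begin{proof}
We have $(L_\zeta-c-y)^+\le\sum_{m\le\zeta}(\lhat_m-y-(c-L_{m-1}))^+$, and $L_{m-1}<c$ for $m\le\zeta$. By \eqref{eq:tail}, the conditional mean of the $m$th term is at most
\[
\int_0^\infty\varphi(x+y)\ind{L_{m-1}\ge c-x}\,dx\le\int_0^\infty\varphi(x+y)\ind{\sigma_{c-x}<m}\,dx .
\]
Summing over $m\le\zeta$ proves \eqref{eq:overA}.

Next, put $z_0=V/I$, so that $\Ex(z(X_1)-z_0)^+\le V/(4z_0)=I/4$. By Pinsker's inequality,
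\begin{equation}\label{eq:pinsker}
\int p\Big(\log\frac{p}{\phat_m}\Big)^+d\mu\le D_m+\int(\phat_m-p)^+d\mu\le D_m+\sqrt{D_m/2}.
\end{equation}
It follows that
\[
\Ex(\lhat_m\wedge z_0\mid\calF_{m-1})\ge3I/4-D_m-\sqrt{D_m/2}\ge I/2-CD_m .
\]
The sum of $\lhat_m\wedge z_0$ over $\sigma_{c-x}<m\le\zeta$ is at most $x+z_0$. Taking its expectation on the event $\{\sigma_{c-x}\ge c/(4I)\}$ gives
\[
\Ex\big[(\zeta-\sigma_{c-x})^+;\ \sigma_{c-x}\ge c/(4I)\big]\le C(1+x+S).
\]
If $x\le c/2$ and $\sigma_{c-x}<c/(4I)$, then for some $m<c/(4I)$ either $Z_m-mI\ge c/8$ or $L_m-Z_m\ge c/8$. By Kolmogorov's inequality and \eqref{eq:ville}, this has probability at most $C/c$. If $x>c/2$, we use $\zeta\le n\le2xn/c$. In both cases,
\[
\Ex(\zeta-\sigma_{c-x})^+\le C(1+x)(1+n/c)+CS .
\]
Insert this in \eqref{eq:overA}, use $\int_y^\infty\varphi(x)\,dx\le C/(1+y)$, and take $y=\sqrt S$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:delay}}\label{app:delay}

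Here $C$ may also depend on $\beta$, $C_1$ and $\delta$. Fix $0<\eps\le1$, and let $C_\eps$ denote constants that depend in addition on $\eps$. We prove that
\begin{equation}\label{eq:goal}
I\,\calD_P(T_\gamma)\le b+R_N+C\eps b^{1-\beta}+C_\eps ,
\end{equation}
which implies both \eqref{eq:main1} and \eqref{eq:main2}. Put
\[
h=\log(4\gamma),\qquad \Phi_j=(1+j)^{2-\beta/2}.
\]
Assumption~\ref{as:kl} gives $R_n\le Cn^{1-\beta}\log(n+1)$, so Lemma~\ref{lem:guard} applies to \eqref{eq:guard} with $\bar e_J=o(J)$.

Let the recursion run forever, ignoring alarms. A \emph{checkpoint of level} $j\ge0$ is the local time $j^2$ of a trial that continues beyond that time. At a checkpoint, $g:=\log G_{j^2}\ge\psi(j)\ge0$. In the next two lemmas we condition on the history up to such a checkpoint, and we suppose that all later observations have distribution $P$. We use the following notation:
\begin{itemize}
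\item $H$ and $\kappa=(j+H)^2-j^2$ are the numbers of further blocks and observations in the trial;
\item $s=\Pb(H=\infty)$ is the probability that the trial never ends;
\item $\tau\ge1$ is the number of further observations until $G+A\ge4\gamma$, if the trial is continued regardless of \eqref{eq:restart}.
\end{itemize}

\begin{lemma}[Survival of a trial]\label{lem:surv}
For all $l\ge0$, $\Pb(l\le H<\infty)\le Ce^{-l/C}$. There is a constant $g_0$ such that $s\ge1/2$ whenever $j=0$ and $g\ge g_0$.
\end{lemma}
\begin{proof}
If the trial ends with block $J$, then
\[
\sum_{k=j+1}^J\xi_k<\psi(J)-\psi(j)\le\frac{\delta(J^2-j^2)}{\log(J+2)} .
\]
For $J\ge C$, Lemma~\ref{lem:guard} with $\eta=1/2$ bounds the probability of this by $e^{-(J-j)/C}$. Summing gives the first claim. Now choose $l_0$ so that this bound on $\Pb(l_0\le H<\infty)$ is at most $1/2$, and put $g_0=\psi(l_0)+l_0\log2$. If $j=0$ and $g\ge g_0$, then $H\ge l_0$ for all data, because $\xi_k\ge-\log2$.
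\end{proof}

\begin{lemma}[Time spent in a trial]\label{lem:stage}
With $u=1+(h-g)^+$,
\[
I\,\Ex(\kappa\wedge\tau)\le s\,(u+R_N)+C\eps b^{1-\beta}+C_\eps\Phi_j .
\]
\end{lemma}

The factor $s$ ensures that $R_N$ is paid only once, although several trials may be needed.

\begin{proof}
\emph{Step 1: a comparison process.} Write $a_l=\alpha_l^2$, so that $\alpha_0=0$ and $\alpha_l=l!$ for $l\ge1$. Let $i\ge1$ be the least index with $\alpha_{i-1}\ge j$. If $i\ge3$, then $2^{i-3}\le(i-2)!<j$. Hence $i\le C\log(j+2)$ and $\alpha_{i+1}\le C(1+j)\log^3(j+2)$. It follows that
\begin{equation}\label{eq:early}
\sum_{k\le\alpha_i}(R_{2k-1}+\log2)+\sum_{t\le a_{i+1}}t^{-\beta}\le C\alpha_{i+1}^{2-\beta}\log(\alpha_{i+1}+1)\le C\Phi_j .
\end{equation}
The $m$th observation after the checkpoint has local time $t=j^2+m$. Define
\[
\lhat_m=\begin{cases}\log(G_t/G_{t-1}),& t\le a_i,\\ \log\lambda_t(a_{l-1}),& a_l<t\le a_{l+1},\ l\ge i.\end{cases}
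\]
These are log-likelihood ratios of predictable densities; in the first case the density is a convex combination of $q$ and the prediction of the guard copy. They use only observations made after the checkpoint, because $a_{i-1}\ge j^2$.

In the first case, the losses $\Ex D_m$ on block $k$ add up to at most $R_{2k-1}+\log2$. In the second case,
\begin{equation}\label{eq:rbar}
\Ex D_m=\bar r_t:=r_{t-1-a_{l-1}}\le Ct^{-\beta},\qquad a_l<t\le a_{l+1},
\end{equation}
since $t-1-a_{l-1}\ge t/2$. We use this definition of $\bar r_t$ for all $l\ge1$.

By \eqref{eq:relay}, $G_t+A_t\ge2^{-i}e^{g+L_m}$. Therefore
\[
\tau\le\sigma_c,\qquad c:=u+i\log2\le b+C\log(j+2).
\]

\emph{Step 2: truncation.} Let $J_1$ be the least positive integer with $J_1^2-j^2\ge(1+\eps)c/I$, and put $n=J_1^2-j^2$. Since $J_1\le j+\sqrt{2c/I}+1$,
\begin{equation}\label{eq:n}
n\le(1+2\eps)c/I+2j+C_\eps,\qquad j^2+n\le(1+2\eps)N+C_\eps(1+j)^2 .
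\end{equation}
If $J\ge J_1$ and $\tau>J^2-j^2$, the guard has not reached $4\gamma$, so $\sum_{k=j+1}^J\xi_k<c\le I(J^2-j^2)/(1+\eps)$. Lemma~\ref{lem:guard} with $\eta=\eps/(1+\eps)$ applies for $J\ge C_\eps$, and gives
\[
\Ex(\tau-n)^+\le\sum_{J\ge J_1}(2J+1)\Pb(\tau>J^2-j^2)\le C_\eps(1+j).
\]
Put $\zeta=\kappa\wedge\sigma_c\wedge n$. Then $\kappa\wedge\tau\le\zeta+(\tau-n)^+$, so it remains to bound the two terms on the right of \eqref{eq:wald}.

\emph{Step 3: the terminal value.} We have
\[
L_\zeta\le c\,\ind{\kappa=\infty}+(L_\zeta-c)^++\sum_{m\ge1}\lhat_m^+\ind{m\le\kappa<\infty}.
\]
Apply the Cauchy--Schwarz inequality to each term of the last sum, and group the terms by blocks. By Lemma~\ref{lem:surv}, the sum has mean at most $C\sum_{l\ge1}(j+l)e^{-l/C}\le C(1+j)$.

For the overshoot we use \eqref{eq:overB}. By \eqref{eq:n}, $n/c\le C_\eps(1+j)$. In the sum $S$, the guard terms contribute at most $C\Phi_j$ by \eqref{eq:early}. By \eqref{eq:rbar}, the other terms with $m\le3c/I$ contribute at most $Cc^{1-\beta}$, and the at most $2j+C_\eps$ remaining terms are bounded. Thus $S\le Cb^{1-\beta}+C_\eps\Phi_j$, and $\sqrt S\le\eps b^{1-\beta}+C_\eps\Phi_j$. As $c-u\le C\Phi_j$, we obtain
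\begin{equation}\label{eq:term}
\Ex L_\zeta\le s\,u+C\eps b^{1-\beta}+C_\eps\Phi_j .
\end{equation}

\emph{Step 4: the KL-loss.} By \eqref{eq:early}, the local times $t\le a_{i+1}$ contribute at most $C\Phi_j$ to $\Ex\sum_{m\le\zeta}D_m$. Let $a_l<t\le a_{l+1}$ with $l>i$. The event $\{m\le\zeta\}$ is contained in $\{H>\alpha_{l-1}-j\}$, which is determined by the observations up to local time $a_{l-1}$. The loss $D_m$ depends only on later observations, so it is independent of that event. Since $\alpha_{l-1}\ge2j$, Lemma~\ref{lem:surv} gives
\[
\Ex[D_m;\ m\le\zeta]\le\bar r_t\big(s+Ce^{-\alpha_{l-1}/C}\big).
\]
The series $\sum_la_{l+1}e^{-\alpha_{l-1}/C}$ converges. Therefore
\begin{equation}\label{eq:loss}
\Ex\sum_{m\le\zeta}D_m\le s\sum_{t=2}^{j^2+n}\bar r_t+C\Phi_j .
\end{equation}
By \eqref{eq:rbar} and \eqref{eq:n}, the terms with $t>N$ add up to at most
\[
C\eps N^{1-\beta}+C\sum_{t\le C_\eps(1+j)^2}t^{-\beta}\le C\eps b^{1-\beta}+C_\eps\Phi_j .
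\]
Now consider $t\le N$. If $a_l+a_{l-1}<t\le a_{l+1}$, the sample size $t-1-a_{l-1}$ lies in $[a_l,a_{l+1})$. All these sample sizes are distinct and smaller than $N$, so the corresponding terms add up to at most $R_N$. The remaining terms add up to at most
\[
C\sum_{l\ge2:\,a_l<N}a_{l-1}a_l^{-\beta}=C\sum_{l\ge2:\,a_l<N}\frac{a_l^{1-\beta}}{l^2}\le C_\eps+C\eps N^{1-\beta},
\]
where we split the last sum at $l=1/\eps$. So the right-hand side of \eqref{eq:loss} is at most $sR_N+C\eps b^{1-\beta}+C_\eps\Phi_j$. Together with \eqref{eq:wald} and \eqref{eq:term}, this proves the lemma.
\end{proof}

\begin{proof}[Proof of \eqref{eq:goal}]
Fix $\nu$, and condition on a pre-change history with $T_\gamma\ge\nu$. Let $X_\nu$ belong to block $j+1$ of its trial. Then $\log G_{j^2}\ge\psi(j)$. Also $\psi(j)\le h$: this is trivial for $j=0$, and for $j\ge1$ it holds because no alarm has been raised.

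The current block ends after at most $2j+1$ post-change observations. We are then at a checkpoint of level $j+1$, or of level $0$ if a new trial begins. Divide the subsequent time into \emph{stages} $k=1,\dots,K$ at the restarts, so that stage $K$ is the one that never ends. Every stage after the first begins at level $0$. We attach the index $k$ to the quantities $g,u,s,H,\kappa,\tau$ of stage $k$. Then
\begin{equation}\label{eq:stages}
T_\gamma-\nu+1\le2j+1+\sum_{k\le K}\kappa_k\wedge\tau_k .
\end{equation}

Choose $v$ with $(3/2)^v\ge e^{g_0}$. Among any $2^v$ consecutive trials, one starts with $\log G_0\ge g_0$. By Lemma~\ref{lem:surv}, $\Pb(K>1+l2^v)\le2^{-l}$ for all $l$, and so $\Ex K\le C$.

Each block and each restart retains at least half of the guard. Hence
\[
g_K\ge\psi(j)-\Big(2+\sum_{k<K}(H_k+1)\Big)\log2 .
\]
By Lemma~\ref{lem:surv}, $\Ex\sum_{k<K}(H_k+1)\le C\,\Ex K\le C$. Since $\psi(j)\le h$, it follows that $\Ex u_K\le h-\psi(j)+C$. On $\{K\ge k\}$, the conditional probability of $K=k$ at the start of stage $k$ is $s_k$. Therefore
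\[
\sum_{k\ge1}\Ex\big[s_k(u_k+R_N);\ K\ge k\big]=\Ex u_K+R_N .
\]
Applying Lemma~\ref{lem:stage} to each stage in \eqref{eq:stages}, we obtain
\[
I\,\Ex_\nu^P(T_\gamma-\nu+1\mid\calF_{\nu-1})\le h+R_N+C\eps b^{1-\beta}+\big(C_\eps\Phi_j-\psi(j)\big).
\]
As $\Phi_j=o(\psi(j))$, the last bracket is bounded above uniformly in $j$. This proves \eqref{eq:goal} and the theorem.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:minimax}}\label{app:minimax}

Here constants depend only on $Q$ and $\calP$, and $b$ is large. Predicting with $q$ shows that $\rho(b)\le b+I_+$, so $\rho$ is finite.

\begin{lemma}[Change of horizon]\label{lem:scale}
If $0<x\le x'$, then $\rho(x)\le\rho(x')\le\dfrac{x'+I_+}{x}\,\rho(x)$.
\end{lemma}
\begin{proof}
The first inequality holds because $r_w\ge0$. For the second, put $a=(x'+I_+)/x$. Given a predictor, define a new one whose prediction after $w$ samples is $\int_w^{w+1}\phat(\cdot\mid X_1,\dots,X_{\lfloor t/a\rfloor})\,dt$. By convexity, its redundancy on $n$ samples is at most $\int_0^nr_{\lfloor t/a\rfloor}\,dt\le aR_{\lceil n/a\rceil}$. For $n=N_P(x')$ we have $n/a\le x/I_P$, and the claim follows.
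\end{proof}

\subsubsection*{From predictors to detectors}

Suppose $\rho(b)=o(b)$. We use the following result of Lorden \cite[Theorem 2]{Lorden71}. Let $\tau$ be a stopping time with $\Pb_\infty(\tau<\infty)\le1/\gamma$. Start a copy of $\tau$ at every observation, and let $T$ be the first time one of the copies stops. Then $T\in\calC_\gamma$ and $\calD_P(T)\le\Ex_1^P\tau$ for every $P$. So it suffices to construct $\tau$.

For each $k$, choose a predictor with $\sup_PR_{2k-1}\le e_k:=\rho(2kI_+)+1$. Then $\bar e_J=o(J)$. A \emph{guard with target} $x>0$, launched at a stopping time, computes $\xi_1,\xi_2,\dots$ from the subsequent observations as in Lemma~\ref{lem:guard}, and fires when their sum reaches $x$. Under $\Pb_\infty$, it fires with conditional probability at most $e^{-x}$. Under $P$, Lemma~\ref{lem:guard} with $\eta=1/2$ shows that it fires after at most $C(1+x)$ observations on average.

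Let $h=\log(4\gamma)$ and
\[
\eta=b^{-1/5}+\sup_{J\ge\sqrt{b/I_+}}\frac{2\bar e_J}{I_-J},\qquad J_1=\bigg\lceil\sqrt{\frac{h}{(1-\eta)I_P}}\bigg\rceil,\qquad n=J_1^2 .
\]
Then $\eta\to0$, and $n\le N_P(b')$ for all $P$, where $b'=(1+C\eta)b$. Choose a predictor with $\sup_PR_{N_P(b')}\le\rho(b')+1$, and define $L_m$ and $\sigma_x$ from it. Let $\tau$ be the earliest of the following times:
\begin{itemize}
\item the passage time $\sigma_h$;
\item the firing time of a guard with target $h$, launched at time $0$;
\item for each $k\ge0$, the firing time of a guard with target $2^k+k$, launched at $\sigma_{h-2^k}$.
\end{itemize}
This rule does not depend on $P$. Since $\Pb_\infty(\sigma_x<\infty)\le e^{-x}$ for all real $x$,
\[
\Pb_\infty(\tau<\infty)\le e^{-h}\Big(2+\sum_{k\ge0}e^{-k}\Big)\le1/\gamma .
\]

The guards of the third kind limit the time spent near the threshold. Given $x\ge0$, take the least $k\ge0$ with $2^k\ge x$. The $k$th guard is launched no later than $\sigma_{h-x}$, so $\Ex(\tau\wedge n-\sigma_{h-x})^+\le C(1+x)$. By \eqref{eq:overA} with $y=0$, $\Ex L_{\tau\wedge n}\le h+C$. Now \eqref{eq:wald} gives
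\[
I\,\Ex(\tau\wedge n)\le b+\rho(b')+C .
\]
Applying Lemma~\ref{lem:guard} to the guard with target $h$ gives
\[
\Ex(\tau-n)^+\le\sum_{J\ge J_1}(2J+1)e^{-\eta^2J/C}\le C,
\]
because $J\ge\sqrt{b/I_+}$ implies $\eta^2J\ge J^{1/5}/C$. With Lemma~\ref{lem:scale}, we conclude that
\begin{equation}\label{eq:upper}
\Delta(\gamma)\le(1+C\eta)\rho(b)+C .
\end{equation}
If $\rho(b)=O(b^{1/5})$, then $\bar e_J=O(\sqrt J)$, so $\eta=O(b^{-1/5})$ and $\eta\rho(b)=O(1)$.

\subsubsection*{From detectors to predictors}

Put $b''=b-2b^{2/3}$.

\begin{lemma}[Every detector yields a predictor]\label{lem:conv}
Let $T\in\calC_\gamma$, let $M^*$ be a predictor, and let $\sigma\ge1$ be a stopping time with $\bar\sigma=\Ex_\infty\sigma<\infty$. There is a predictor $M$ such that, for every $P\in\calP$ with $\calD_P(T)<\infty$ and for $n=N_P(b'')$,
\[
R_n(P;M)\le\calE_P(T)+\log\bar\sigma+2\log(1+m_P)+C\bar\sigma b^{-1/3}R_n(P;M^*),
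\]
where $m_P=\min\{\calD_P(T),\,1/\Pb(\sigma=\infty)\}$.
\end{lemma}
\begin{proof}
We may assume $\Ex_\infty T<\infty$. Otherwise we truncate $T$ at a large constant, which keeps it in $\calC_\gamma$ and does not increase any delay.

Applying $\sigma$ repeatedly divides a sequence into cycles, with endpoints $0=t_0<t_1<\cdots$. Let $K=\min\{i:t_i\ge T\}$. Then $K\le T$, and Wald's identity gives $\bar\sigma\,\Ex_\infty K\ge\gamma$. Let $\bY$ be a random finite string with law
\[
\frac1{\Ex_\infty K}\sum_{i\ge0}\Pb_\infty\big(K>i,\ (X_1,\dots,X_{t_i})\in\cdot\,\big).
\]
Feed the detector with $\bY$, followed by an independent sequence that we again call $X_1,X_2,\dots$. Let $T'\ge1$ be the number of these new observations that it reads. Let $J\le T'$ be the index of the cycle of the new sequence that contains time $T'$. We write $\Pb_\infty$ or $\Pb$ according as the new sequence is i.i.d.\ from $Q$ or from $P$.

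Since $\bY$ ends at the end of a cycle,
\begin{equation}\label{eq:cycle}
\Pb_\infty(J=l)=\frac1{\Ex_\infty K}\sum_{i\ge0}\Pb_\infty(K=i+l)\le\frac{\bar\sigma}{\gamma},\qquad l\ge1 .
\end{equation}
On strings of each length, the law of $\bY$ is absolutely continuous with respect to the pre-change law. The definition of Lorden's delay therefore gives $\Ex T'\le\calD_P(T)$. Also, $J$ is at most the index of the first infinite cycle, so $\Ex J\le m_P$.

Define a law $\widetilde M$ for $(\bY,X_1,\dots,X_{T'})$ by mixing the laws $\Pb_\infty(\cdot\mid J=l)$, over those $l$ for which they exist, with weights proportional to $1/(l(l+1))$. By \eqref{eq:cycle}, its density with respect to $\Pb_\infty$ is at least $\gamma/(\bar\sigma J(J+1))$. The density of $\Pb$ on the same stopped data is $e^{Z_{T'}}$. By Wald's identity and Jensen's inequality,
\begin{equation}\label{eq:klstop}
\KL{\Pb}{\widetilde M}\le I\,\Ex T'-b+\log\bar\sigma+\Ex\log\big(J(J+1)\big)\le\calE_P(T)+\log\bar\sigma+2\log(1+m_P).
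\end{equation}
Extend $\widetilde M$ beyond $T'$ with a new copy of $M^*$, and let $M$ be the marginal law of $X_1,X_2,\dots$. Its finite-dimensional distributions have densities, so it is a predictor, and it does not depend on $P$. By the chain rule and data processing,
\begin{equation}\label{eq:chain}
R_n(P;M)\le\KL{\Pb}{\widetilde M}+\Pb(T'<n)\,R_n(P;M^*).
\end{equation}

Finally, $mI<b''$ for $m<n$, and \eqref{eq:cycle} gives $\Pb_\infty(T'<n)\le(n-1)\bar\sigma/\gamma$. A change of measure and Kolmogorov's inequality yield
\begin{align*}
\Pb(T'<n)&\le\Pb\Big(\max_{m<n}Z_m\ge b-b^{2/3}\Big)+e^{b-b^{2/3}}\,\Pb_\infty(T'<n)\\
&\le\frac{V}{I}\,b^{-1/3}+\frac{\bar\sigma b}{I}\,e^{-b^{2/3}}\le C\bar\sigma b^{-1/3}.
\end{align*}
Combining this with \eqref{eq:klstop} and \eqref{eq:chain} proves the lemma.
\end{proof}

\subsubsection*{Completion of the proof}

Suppose $\rho(b)=o(b)$. We construct a stopping time $\sigma$ that serves all $P$ and all $\gamma$. Split the data into batches of size $n_0$, and on each batch start a predictor with $\sup_PR_{n_0}\le\rho(n_0I_+)+1$. Call the batch a success if its log-likelihood ratio is at least $n_0I_-/2$, and a failure otherwise. Under $Q$, a success has probability at most $e^{-n_0I_-/2}$. Under any $P\in\calP$, by \eqref{eq:deficit}, a failure has probability at most
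\[
\frac{2\big(\sqrt{n_0V}+\rho(n_0I_+)+2\big)}{n_0I_-}.
\]
Fix $n_0$ so that both bounds are at most $1/3$. Let $\sigma$ be the end of the first batch at which the failures outnumber the successes. The gambler's ruin formulas give $\bar\sigma\le3n_0$ and $\Pb(\sigma=\infty)\ge1/2$, so $m_P\le2$.

Apply Lemma~\ref{lem:conv} with this $\sigma$ and with an $M^*$ that attains $\rho(b'')$ to within one. Taking the supremum over $P$ and the infimum over $T$ gives
\[
\rho(b'')\le\Delta(\gamma)+C+Cb^{-1/3}\rho(b'').
\]
By Lemma~\ref{lem:scale},
\begin{equation}\label{eq:lower}
\Delta(\gamma)\ge(1-Cb^{-1/3})\rho(b)-C .
\end{equation}
Inequalities \eqref{eq:upper} and \eqref{eq:lower} prove (ii), (iii) and the ``if'' part of (i).

Conversely, suppose $\Delta(\gamma)=o(b)$, and choose $T\in\calC_\gamma$ with $\sup_P\calE_P(T)\le\Delta(\gamma)+1$. Apply Lemma~\ref{lem:conv} with $\sigma=1$ and with the predictor $M^*$ that always outputs $q$. Then $m_P\le Cb$ and $R_n(P;M^*)\le Cb$, so
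\[
\rho(b'')\le\Delta(\gamma)+C\log b+Cb^{2/3}=o(b).
\]
By Lemma~\ref{lem:scale}, $\rho(b)=o(b)$. \qed

\subsection{Proof of Corollary~\ref{cor:np}}\label{app:cor}

Let $M^{(x)}$ attain $\rho(x)$ to within one, and consider the mixture of measures
\[
M=\tfrac12M^{(b)}+\sum_{i\ge1}2^{-i-1}M^{(2^i)} .
\]
The first component gives $R_{N_P(b)}(P;M)\le\rho(b)+2$. The component with the least $i$ such that $2^i\ge nI_+$ gives $R_n(P;M)\le Cn^{1-\beta}$ for all $n$ and $P$.

To pass from cumulative to individual losses, we average over sample sizes, as in \cite{YB}. Fix $0<\eps<1/2$, and let $U$ and $U'$ be independent and uniform on $[1-\eps,1]$ and $[0,1]$. After $w\ge1$ samples, predict with the average over $(U,U')$ of the prediction of $M$ from the first $\lfloor U(w+U')\rfloor$ samples. With no samples, predict with $q$.

The variable $U(w+U')$ has density at most $1/(\eps w)$ on $[0,w+1]$. By convexity, the loss of the new predictor is at most $R_{w+1}(P;M)/(\eps w)\le(C/\eps)w^{-\beta}$. So Assumption~\ref{as:kl} holds with a constant that does not depend on $P$ or $\gamma$. With $r_w$ denoting the losses of $M$, the new redundancy on $n$ samples is at most
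\[
I+\Ex\int_0^nr_{\lfloor Ut\rfloor}\,dt\le I+\frac{R_n(P;M)}{1-\eps}.
\]
Theorem~\ref{thm:delay} gives $\sup_P\calE_P(T_\gamma)\le\rho(b)/(1-\eps)+o(b^{1-\beta})$. Let $\eps\to0$ sufficiently slowly as $\gamma\to\infty$, and apply Theorem~\ref{thm:minimax}(ii). \qed

\section{Discussion of the moment assumption}\label{app:moment}

A finite second moment is the classical condition under which a random walk has bounded mean overshoot \cite{Lorden70}, so it is used even when $P$ is known. We check that it is implied by the hypotheses of \cite[Theorem 3.2]{HPK}.

Let $\phat_n$ and $\lhat_n$ be the mixture densities and increments of PM-CuSum, with $\nu=1$. In \cite[Assumption 3.2]{HPK}, a constant $C_2$, which does not depend on the threshold $b$, satisfies
\[
\Ex(\lhat_n-t\mid\lhat_n\ge t,\calF_{n-1})\le C_2,\qquad t\ge0 .
\]
It follows that
\[
\Ex(\lhat_n^+)^2=2\int_0^\infty\Ex(\lhat_n-t)^+dt\le2C_2\,\Ex\lhat_n^+\le2C_2^2 .
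\]
The longest window of PM-CuSum has length at least $b$. Its weight is bounded below, and the share step retains at least a fraction $1-1/b$ of its posterior weight. Hence the long-run average KL-loss of $\phat_n$ is at most $C_1b^{-\beta}-\log(1-1/b)$. We can therefore choose $n=n(b)$ so that $\Ex\KL{p}{\phat_n}\to0$ as $b\to\infty$. By \eqref{eq:pinsker}, $\Ex|\lhat_n-z(X_n)|\to0$, and Fatou's lemma gives $\Ex(z(X_1)^+)^2\le2C_2^2$. The negative part has all moments, because $\Pb(z(X_1)<-x)\le e^{-x}$. Thus Theorem~\ref{thm:delay} applies to every $P\neq Q$ covered by \cite[Theorem 3.2]{HPK}.

\end{document}
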